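# An elementary proof of the Derksen–Makam bound for matrix semi-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam proved that the null cone of the left–right action on tuples of $n\times n$ matrices is defined by invariants of degree $n(n-1)$. We prove this from the definitions, using a dimension count, a greatest common divisor, and the blocks of an inverse matrix. The proof uses no division algebra, no description of the invariant ring, and no concavity of blow-ups. A separate last section improves the degree to $n\lceil n/2\rceil$.

## 1. Introduction

Let $K$ be an infinite field. The group $\mathrm{SL}_n\times \mathrm{SL}_n$ acts on tuples $X=(X_1,\dots,X_m)\in M_n(K)^m$ by $X_i\mapsto gX_ih^{-1}$. Let $R(n,m)$ be the ring of invariant polynomials. The *null cone* is the common zero set of its homogeneous elements of positive degree. For $T\in M_d(K)^m$ put
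$$A(T)=\sum_{i=1}^m X_i\otimes T_i,\qquad f_T(X)=\det A(T).$$
Then $f_T$ is a homogeneous invariant of degree $nd$.

**Theorem 1** (Derksen–Makam [DM17, Theorem 1.8]). *Let $n\ge2$, and suppose that $X$ is not in the null cone. For every $d\ge n-1$ there is $T\in M_d(K)^m$ with $f_T(X)\neq0$. In particular, the invariants of degree $n(n-1)$ define the null cone.*

### Known proofs

The proof in [DM17] has three ingredients.

1. The $f_T$ generate $R(n,m)$ [DW, DZ, SV]. Hence some $d$ works.
2. The regularity lemma of Ivanyos, Qiao and Subrahmanyam says that the maximal rank of $A(T)$ is divisible by $d$. It is proved with cyclic division algebras in [IQS17, IQS18], and with Amitsur's universal division algebra in [DM18].
3. The maximal rank for rectangular $T_i$ is concave in each of the two sizes. Together with regularity, this lowers $d$ to $n-1$.

Ivanyos, Qiao and Subrahmanyam replace the first ingredient by an algorithm based on Wong sequences [IQS17]. They replace the third by a short argument that deletes rows and columns, at the cost of a slightly weaker bound [IQS18].

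Recently Iwamasa [Iw] bounded $d$ by the ranks of the $X_i$ and deduced another proof of the bound $n-1$. That proof works inside a central division algebra and uses its two-sided multiplication operators.

Thus every proof of Theorem 1 that I know rests on division algebras. The best general bound I know of is $n-1$, and no general bound can be smaller than $\lfloor\sqrt{n+1}\rfloor$ [DM17].

### What is new

Section 2 is a complete proof of Theorem 1, in every characteristic, that uses no noncommutative ring theory. It keeps the outline of [DM17, IQS18] and replaces each of the three ingredients by a short direct argument. In particular, the regularity lemma becomes a consequence of unique factorization. Beyond linear algebra, we use only the theorem on dimensions of fibres, unique factorization of polynomials, the Nullstellensatz, and the irreducibility of the determinant.

Section 3 recalls how the degree bounds for generators follow. Section 4 is not needed for Theorem 1. It shows that, if one allows a division algebra, an argument of similar length halves the bound. To my knowledge this result is new.

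**Theorem 2.** *The conclusion of Theorem 1 holds for every $d\ge n/2$.*

## 2. Proof of Theorem 1

For a field $F\supseteq K$ and a subspace $U\subseteq F^n$, write $XU=\sum_i X_iU$. The hypothesis on $X$ enters only through the following standard observation.

**Lemma 0.** *If $X$ is not in the null cone, then for every field $F\supseteq K$,*
$$\dim XU\ge\dim U\qquad\text{for all subspaces }U\subseteq F^n.\tag{H}$$

*Proof.* Every $f\in R(n,m)$ is also invariant under $\mathrm{SL}_n(F)\times\mathrm{SL}_n(F)$, because invariance under an elementary matrix $I+sE_{ab}$ is a polynomial identity in $s$.

Suppose that $\dim XU<\dim U=u$. After acting by this group, we may assume that $X_i=\begin{pmatrix}P_i&Q_i\\0&R_i\end{pmatrix}$ with $P_i$ of size $(u-1)\times u$. For $s\ne0$,
$$\begin{pmatrix}s^{n-u+1}I_{u-1}&0\\0&s^{1-u}I_{n-u+1}\end{pmatrix}X_i\begin{pmatrix}s^{u-n}I_u&0\\0&s^{u}I_{n-u}\end{pmatrix}=s\begin{pmatrix}P_i&s^nQ_i\\0&R_i\end{pmatrix},$$
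and both diagonal matrices have determinant $1$. So the value of $f$ on the right-hand tuple is a constant polynomial in $s$. Setting $s=0$ gives $f(X)=f(0)$, so $X$ is in the null cone. ∎

The function $T\mapsto f_T(X)$ is a polynomial over the infinite field $K$, and we must show that it is nonzero. So we may assume that $K$ is algebraically closed and that (H) holds over $K$. Define
$$c(d)=\min_{T\in M_d(K)^m}\dim\ker A(T).$$
The minimum is attained on a dense open set of tuples $T$. We must show that $c(d)=0$ for $d\ge n-1$.

**Lemma 1.** $c(d)\le n^2/4$ *for every $d$.*

*Proof.* Identify $K^n\otimes K^d$ with the space of $n\times d$ matrices, so that $A(T)v=\sum_iX_i\,v\,T_i^{\mathsf T}$. Let
$$Z=\{(T,v):A(T)v=0\}.$$
Projecting to $T$ gives $\dim Z\ge md^2+c(d)$.

Now fix $v$, with column space $U$ of dimension $u$. As $T_i$ varies, $vT_i^{\mathsf T}$ runs over all matrices with columns in $U$. Hence the linear map $T\mapsto A(T)v$ has image $XU\otimes K^d$. By (H), its kernel has dimension at most $md^2-du$. The matrices $v$ of rank $u$ form a variety of dimension $u(n+d-u)$. Therefore
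$$\dim Z\le\max_u\big(u(n+d-u)+md^2-du\big)=md^2+\max_u u(n-u)\le md^2+n^2/4.\qquad∎$$

**Lemma 2.** *$d$ divides $c(d)$.*

*Proof.* Let $r=nd-c(d)$, and assume $r>0$. Treat the entries of $T$ as variables. Take the exterior product of $r$ independent columns of $A(T)$, and divide it by the greatest common divisor of its coordinates. The result is a polynomial vector $\omega(T)$ with coprime coordinates. For general $T$ it spans the line $\bigwedge^r\operatorname{im}A(T)$.

Let $g\in \mathrm{GL}_d(K)$ act on $K^n\otimes K^d$ as $I\otimes g$, and hence on the $r$-th exterior power. We have $\operatorname{im}A(gTg^{-1})=g\cdot\operatorname{im}A(T)$. So the polynomial vectors $g\cdot\omega(g^{-1}Tg)$ and $\omega(T)$ are proportional over the field $K(T)$. Both have coprime coordinates, since invertible linear changes of variables or of coordinates preserve coprimality. By unique factorization, their ratio is a nonzero constant:
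$$g\cdot\omega(g^{-1}Tg)=\chi(g)\,\omega(T),\qquad\chi(g)\in K^\times.\tag{1}$$

Fixing a $T$ with $\omega(T)\neq0$ shows that $\chi(g)$ is a polynomial in the entries of $g$, divided by a power of $\det g$. It has no zero on $\mathrm{GL}_d(K)$, and $\det$ is irreducible. So $\chi=\alpha\det^e$ for some $\alpha\in K^\times$ and $e\in\mathbb Z$.

Now put $g=sI$ in (1). This gives $s^r=\alpha s^{de}$ for all $s\ne0$. Hence $r=de$. ∎

**Lemma 3.** *If $n\geq 2$, $d\ge n-1$ and $c(d+1)=0$, then $c(d)<d$.*

*Proof.* The span $\mathcal X$ of the $X_i$ contains a matrix of rank at least $2$. Indeed, take $0\ne Y\in\mathcal X$ and suppose that it has rank $1$. By (H), the elements of $\mathcal X$ with image in $\operatorname{im}Y$ form a proper subspace, and so do those that vanish on $\ker Y$. If $Y'\in\mathcal X$ lies in neither, then $Y'$ or $Y+Y'$ has rank at least $2$.

For $T$ of size $k$, regard $A(T)$ as a $k\times k$ array of the $n\times n$ blocks $A_{ab}=\sum_i(T_i)_{ab}X_i$. Every array with blocks in $\mathcal X$ arises in this way. Since nonempty open sets meet, there is an invertible $(d+1)\times(d+1)$ array $A$ with $\operatorname{rank}A_{11}\ge2$. Let $B=A^{-1}$.

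Write $A^{ab}$ for $A$ with block row $a$ and block column $b$ deleted. Then
$$\dim\ker A^{ab}=\dim\ker B_{ba}.\tag{2}$$
Indeed, both kernels parametrize the pairs $(x,y)$ such that $Ax=y$, block $b$ of $x$ is zero, and $y$ is zero outside block $a$. The same identity holds with $A$ and $B$ exchanged.

Suppose that $c(d)\ge d$. Each $A^{ab}$ is a $d\times d$ array with blocks in $\mathcal X$, so by (2) every block of $B$ has rank at most $n-d$. As $B\ne0$, it follows that $d=n-1$ and that every block of $B$ has rank at most $1$. Then the $nd\times nd$ matrix $B^{11}$ has rank at most $d^2$, and
$$\dim\ker A_{11}=\dim\ker B^{11}\ge nd-d^2=n-1.$$
This contradicts $\operatorname{rank}A_{11}\ge2$. ∎

*Proof of Theorem 1.* By Lemma 2, $c(d)<d$ implies $c(d)=0$. So Lemma 1 gives $c(d)=0$ for all $d>n^2/4$. Lemma 3 and downward induction then give $c(d)=0$ for all $d\ge n-1$. ∎

**Sources of the ideas.** Lemma 1 is a simple case of the dimension counts for quiver representations of Schofield [Sc] and Crawley-Boevey [CB]. The comparison of the weights of scalar matrices in Lemma 2 is familiar from the nonexistence of universal families on moduli spaces [DN, RS]. Deleting a block row and column comes from [IQS18], and (2) is the nullity theorem [FM].

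## 3. Generators of the invariant ring

The passage from the null cone to generators is standard and is the same as in [DM17]. It uses three general facts about a representation $V$ of a connected semisimple group $G$ over an algebraically closed field of characteristic $0$.

* If the invariants of degree $e$ define the null cone, then $K[V]^G$ has a homogeneous system of parameters consisting of at most $\dim V$ invariants of degree $e$ (Hilbert and Noether normalization; see [DK, §2.4]).
* If a homogeneous system of parameters has degrees $e_1,\dots,e_r$, then $K[V]^G$ is generated in degree at most $e_1+\dots+e_r$ (Popov [Po]; see [DK, §4.7]).
* A degree bound for generators of $K[V^{\oplus \dim V}]^G$ is also one for $K[V^{\oplus m}]^G$, for every $m$ (Weyl; see [KP, §7.1]).

**Corollary** [DM17]. *If $\operatorname{char}K=0$, then $R(n,m)$ is generated in degree at most $\min(mn^4,n^6)$.*

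*Proof.* The case $n=1$ is trivial. Forming invariants commutes with field extension, so we may take $K$ algebraically closed. Theorem 1 and the first two facts give the bound $mn^2\cdot n(n-1)$. The third fact lets us replace $m$ by $\min(m,n^2)$. ∎

With Theorem 2 in place of Theorem 1, the bound becomes $\min(m,n^2)\,n^3\lceil n/2\rceil$.

## 4. Supplement: halving the bound

This section uses only Lemma 0 from Section 2. As in [Iw], we choose a maximal matrix over a division algebra, and Lemma 5 is a variant of [Iw, Lemmas 2.5 and 2.6]. The new steps are to maximize the rank *modulo central vectors*, and to compare rows with columns.

Let $D$ be a division algebra of dimension $d^2$ over its centre $F\supseteq K$, with an $F$-algebra embedding $\rho:D\to M_d(E)$ for some field $E\supseteq F$. Hilbert's twisted Laurent series give an example [La, §14]. Let $\sigma$ permute the variables of $L=K(z_1,\dots,z_d)$ cyclically, and take $D=L((t;\sigma))$, $F=L^\sigma((t^d))$ and $E=L((t^d))$. Then $\rho$ is left multiplication on the $d$-dimensional right $E$-space $D$.

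It suffices to find an invertible matrix in the $F$-space
$$\mathcal A=\Big\{\sum_i h_iX_i: h_i\in D\Big\}\subseteq M_n(D).$$
For then $\sum_i X_i\otimes\rho(h_i)$ is invertible, so the polynomial $T\mapsto f_T(X)$ is nonzero.

We regard $D^n$ as a right $D$-space. For an $F$-subspace $W\subseteq F^n$, the span $WD$ has $D$-dimension $\dim_FW$.

**Lemma 4** (Flanders [Fl]). *Let $\varphi$ have maximal rank in a linear space of maps between finite-dimensional $F$-spaces. Then $\psi(\ker\varphi)\subseteq\operatorname{im}\varphi$ for every $\psi$ in that space.*

*Proof.* Let $\varphi v_1,\dots,\varphi v_r$ be a basis of the image. Suppose that $\varphi x=0$ and $\psi x\notin\operatorname{im}\varphi$. The $r+1$ vectors $(\varphi+s\psi)v_j$ and $\psi x$ are independent for $s=0$, hence for some $s\ne0$ in the infinite field $F$. They all lie in the image of $\varphi+s\psi$, contradicting maximality. ∎

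**Lemma 5.** *Let $M\subseteq D^n$ be a right subspace, $W=M\cap F^n$, $k=n-\dim W$, and $z\in D^n$. Then $z\in WD$ in each of the following cases:*

*(a) $Dz\subseteq M$;*

*(b) $Dz\subseteq M+F^n$ and $k<d$.*

*Proof.* The right subspace $S=WD+\sum_{h\in D}hzD$ satisfies $hS=S$ for all $h\neq0$. If $b$ belongs to its reduced echelon basis, then $hb-bh\in S$ vanishes in every pivot position, so it is zero. Thus $S$ has a basis in $F^n$, and it suffices to prove $S\subseteq M$. In case (a) this is clear.

In case (b), since $D^n/WD$ has dimension $k$, there are $a_1,\dots,a_k\in D$ with $S=WD+\sum_j a_jzD$. The $F$-space $(M+F^n)/M$ also has dimension $k$. So the requirement that $ha_jz\in M$ for all $j$ imposes at most $k^2<d^2$ linear conditions over $F$ on $h\in D$. For a solution $h\ne0$ we get
$$S=hS=WD+\sum_jha_jzD\subseteq M.\qquad∎$$

*Proof of Theorem 2.* Fix $D$. We show by induction on $n\le2d$ that $\mathcal A$ contains an invertible matrix whenever $X\in M_n(F)^m$ satisfies (H).

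Suppose first that equality holds in (H) for some proper nonzero subspace. In suitable bases the $X_i$ are then block triangular, with two square diagonal blocks that both satisfy (H). By induction, each diagonal block is invertible on a nonempty Zariski open subset of the $F$-space $\mathcal A$. These two subsets meet, and we are done. So assume that (H) is strict for all proper nonzero subspaces.

Choose $A\in\mathcal A$ at which the three $F$-linear maps
$$x\mapsto Ax,\qquad x\mapsto Ax \bmod F^n,\qquad y\mapsto yA\bmod F^{1\times n}$$
all have maximal rank. Here $x$ is a column and $y$ is a row over $D$. Suppose that $A$ is singular, and put
$$M=AD^n,\qquad W=M\cap F^n,\qquad U=\{u\in F^n: X_iu\in W\text{ for all }i\}.$$
By (H), $\dim U\le\dim W<n$. Expanding in an $F$-basis of $D$ shows that $x\in UD$ if and only if $X_ix\in WD$ for all $i$.

*Step 1: $\dim W\le n-d$.* Suppose not. If $Ax\in F^n$, then Lemma 4 for the second map gives $hX_ix\in M+F^n$ for all $h$ and $i$. So $x\in UD$ by Lemma 5(b). Such vectors $x$ span $A^{-1}(WD)$, whose dimension is $\dim W+\dim_D\ker A$. Thus $\dim U>\dim W$, a contradiction.

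*Step 2: the same for rows.* The transposed tuple satisfies (H), because the $X_i$ map $(X^{\mathsf T}V)^\perp$ into $V^\perp$ for every subspace $V\subseteq F^n$. Apply Step 1 to it, over $D^{\mathrm{op}}$, using the third map. We find that $W'=(D^{1\times n}A)\cap F^{1\times n}$ has dimension at most $n-d$.

*Step 3.* If $Ax=0$, then Lemma 4 for the first map gives $hX_ix\in M$ for all $h$ and $i$. So $\ker A\subseteq UD$ by Lemma 5(a). Every row in $U^\perp$ therefore kills $\ker A$, and so lies in the row space of $A$. Hence $U^\perp\subseteq W'$, and Step 2 gives $\dim U\ge d$. Since $U$ is proper and nonzero,
$$d\le\dim U<\dim XU\le\dim W\le n-d.$$
This contradicts $n\le 2d$. ∎

For $n\le4$, the bound $\lceil n/2\rceil$ equals the lower bound $\lfloor\sqrt{n+1}\rfloor$ of [DM17]. We make no claim of optimality for larger $n$.
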